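# A Short Proof of the Impossibility of Simultaneous Time and I/O Optimality for Planar Maxima and Convex Hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshani, Brodal and Sitchinava [ICALP 2026] showed that a deterministic output-sensitive algorithm for planar maxima or convex hulls cannot be optimal in both time and I/Os. We give a short proof of their inverse Ackermann lower bounds for both problems. For maxima, our adversary follows one rule on a schedule fixed in advance, and a pigeonhole induction replaces the potential function analysis. The convex hull bound follows by a direct reduction that needs no estimates on polynomials. As a result, it holds for arbitrary predicates on a constant number of points.

## 1 Introduction

This paper concerns the cost of computing the maxima or the convex hull of $N$ points in the plane, as a function of $N$ and the output size $H$. A point *dominates* another if it is larger in both coordinates, and the *maxima* are the points that no other point dominates. Afshani, Brodal and Sitchinava [2] recently proved that, for both problems, a deterministic algorithm must give up either optimal time or optimal I/O complexity. To our knowledge, theirs is the only proof so far. It combines an adversary that repeatedly redistributes its points, an optimization over all orders of handling subproblems, and a delicate geometric embedding. We show that all three can be avoided.

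**Models of computation.** In the external memory (EM) model [3], the input starts in external memory and computation takes place in an internal memory that holds at most $M$ points. One I/O transfers at most $B$ points. We write $n=N/B$ and $m=M/B$, and take $\log_m x$ to be at least $1$. A cache-oblivious (CO) algorithm does not know $M$ or $B$, and its transfers are chosen by a paging policy. Our adversary never inspects the memory, so the bounds also hold for CO algorithms under any paging policy.

**Prior results on maxima and convex hulls.** The optimal time for planar convex hulls is $\Theta(N\log H)$ [6, 10]. Goodrich et al. [9] obtained the optimal output-sensitive number of I/Os, with a larger running time. The algorithms of [2] achieve optimal time for both problems. They incur an inverse Ackermann overhead in I/Os if deterministic, and none in expectation if randomized. An earlier trade-off between comparisons and data movement is Chan's lower bound for multi-pass selection [7].

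| Model | Time | I/O complexity | Notes |
|---|---|---|---|
| CO | $O(N\log H)$ | $O(n(\log_m H+\alpha_1(\min\{H,m\})))$ | [2] |
| CO | $O(N\log H)$ | $O(n\log_m H)$ expected | [2], randomized |
| EM/CO | $O(N A_s(H))$ | $\Omega(n(\alpha_1(\min\{H,\sqrt{N/M}\})-s))$ | [2] |
| EM/CO | $O(N A_s(H))$ | $\Omega(n(\alpha_1(\min\{H,N/M\})-s))$ | Theorems 7 and 12 |

*Table 1. Bounds for both problems. The CO upper bounds assume a tall cache. The functions $A_s$ and $\alpha_1$ are defined in Section 2.*

**Our contributions.** We reprove the lower bounds of [2] for maxima (Theorem 7) and convex hulls (Theorem 12), and hence the impossibility of simultaneous optimality (Corollary 13). The change from $\sqrt{N/M}$ to $N/M$ makes no asymptotic difference. Our convex hull bound is more general than the original, which requires predicates to be signs of polynomials of bounded degree. The only outside result we use is Ramsey's theorem.

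**Summary of our approach.** Each point carries a word, which grows by a letter when the point is compared. This is the tree adversary of Borodin et al. [4], versions of which are applied to maxima in [1, 2]. We also keep three ideas from [2]:

- While the adversary can still finish with few maxima, the algorithm must have made few comparisons.
- Points that are compared too often can be written off.
- Points that are compared in many separate periods must be read many times.

The difference is that our periods, called epochs, are fixed in advance, and each letter records its epoch. A word simply stops growing once it has letters from $k$ epochs, or too many from one. There is no activation of nodes, no redistribution of points, and no charging invariant. It remains to bound the number of epochs. We do this by a pigeonhole induction whose step is exactly the recursion defining $A_{i+1}$ (Section 3.3). Inductions of this kind are familiar from length bounds for Dickson's lemma [8].

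For convex hulls, we combine two known tools. Following Moran, Snir and Manber [11], we use Ramsey's theorem to make every predicate depend only on the order of the coordinates. We also draw the coordinates from a rapidly growing sequence, as in the stretched grids of Bukh, Matoušek and Nivasch [5]. After two points are added, the hull vertices are exactly the maxima.

## 2 Preliminaries

We use the Ackermann-like functions of [2]. For an integer $x\ge1$, let

$$A_0(x)=x,\qquad A_1(x)=2^x,\qquad A_{i+1}(x)=A_i^{(x+1)}(x)\quad(i\ge1),$$

where $f^{(r)}$ denotes the $r$-fold iterate of $f$. Let $\alpha_1(x)$ be the least $i$ with $A_i(1)\ge x$. By induction, for $i\ge1$ the function $A_i$ is increasing and $A_i(x)\ge2^x$. Hence

$$A_{i+1}(x)\ \ge\ A_i(A_i(x))\ \ge\ 2^{A_i(x)}\ \ge\ 2A_i(x)\qquad(i,x\ge1).\tag{1}$$

In particular, a constant factor in a budget of $N A_s(H)$ can be absorbed by adding a constant to $s$.

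## 3 Lower Bound for Planar Maxima

The input points are named $1,\dots,N$. A *comparison* takes two points in internal memory and reports both which is further right and which is higher. In our inputs all coordinates are distinct, and every $x$-coordinate is smaller than every $y$-coordinate, so comparing the two kinds reveals nothing.

The algorithm is deterministic and learns about the input only through comparisons. It remembers all outcomes for free, and one I/O may fetch any $B$ points. We call it *$s$-bounded* if on every input it makes at most $N A_s(H')$ comparisons, where $H'$ is the number of maxima of that input.

### 3.1 Encoding Point Sets by Labels

Each point has a *label*, which is a finite word whose letters are nonzero integers. A word is *in use* if it is the label of some point. Every word is a prefix of itself, and two words *diverge* if neither is a prefix of the other.

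The labels define a point set as follows. Give a point $p$ with label $w_1\cdots w_r$ the two keys

$$(w_1,\dots,w_r,\infty,p)\qquad\text{and}\qquad(-w_1,\dots,-w_r,\infty,p).$$

The $x$-coordinate of $p$ is the lexicographic rank of its first key among all first keys. Its $y$-coordinate is $N$ plus the rank of its second key among all second keys. The following is immediate.

**Observation 1.** *If the labels of two points diverge, the point with the smaller letter at the first difference lies to the left of and above the other. Otherwise one point dominates the other: the one with the shorter label or, if the labels are equal, the one with the larger name. Thus there is exactly one maximal point for each label in use that has no proper prefix in use.*

### 3.2 Adversarial Strategy

Fix integers $s,k\ge1$ and an $s$-bounded algorithm. Put $t=s+4$ and $h_0=1$, and for $i\ge1$ let

$$h_i=A_t(h_{i-1}),\qquad g_i=A_s(h_{i-1}),\qquad d_i=2^{i+2}g_i.$$

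**Epochs.** Cut the sequence of comparisons into consecutive *epochs*, where epoch $i$ has $Ng_i$ comparisons. The last epoch may be incomplete. *Time $i$* is the end of epoch $i$, and time $0$ is the start.

The letters $+i$ and $-i$ belong to epoch $i$. The *age* of a word is the number of different epochs to which its letters belong. A word is *frozen* if its age is at least $k$, or if it has at least $d_i$ letters from epoch $i$ for some $i$.

**Definition 2 (Strategy).** Initially all labels are empty. When two points are compared in epoch $i$, append $+i$ or $-i$ to each of their two labels that is not frozen. Choose the signs so that the labels diverge afterwards, unless they were equal and frozen. Then answer according to the point set defined by the current labels.

Suitable signs always exist. Labels that already diverge can take any signs, and equal unfrozen labels take opposite signs. Suppose one label is a proper prefix of the other. Frozen labels are never extended, so *a proper prefix of a label is never frozen*. We can therefore give the shorter label a letter that differs from the next letter of the longer one.

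**Lemma 3.** *Take the labels at any moment, and optionally append arbitrary letters to the unfrozen ones. The resulting point set agrees with all answers given so far. Hence, on this input, the algorithm repeats its run up to that moment.*

*Proof.* Right after a comparison, the two labels either diverge or are equal and frozen. In the first case their first difference survives every extension. In the second case they are never extended. By Observation 1, the answer remains correct. ∎

**Lemma 4.** *At any moment up to time $i$, at most $h_i$ labels are in use.*

*Proof.* This holds for $i=0$. For $i\ge1$, write $h=h_{i-1}$ and $g=g_i$. During epoch $i$, every label consists of a label from time $i-1$ followed by at most $d_i$ letters $\pm i$. By induction, there are at most $h\,2^{d_i+1}$ such words. Since $i\le h$ and $g\ge2^h\ge2$, we have $d_i\le4g^2$ and $2h\le g$. Applying (1) four times gives

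$$h\,2^{d_i+1}\le2^{5g^2}\le2^{2^{2^{2^{g}}}}\le A_{s+4}(h)=h_i.\qquad∎$$

The next lemma is the core of the argument.

**Lemma 5.** *Let $L=A_{s+k+4}(1)$. The algorithm halts within $L$ epochs, and at most $L$ labels are in use at any moment.*

We prove it in Section 3.3, after deriving the lower bound from it.

**Proposition 6.** *Let $s,k\ge1$, $L=A_{s+k+4}(1)$ and $N\ge8LM$. Every $s$-bounded maxima algorithm performs at least $kN/(4B)$ I/Os on some input with at most $L$ maxima.*

*Proof.* Run the adversary until the algorithm halts, and let $P$ be the point set of the final labels. By Lemma 5 and Observation 1, $P$ has at most $L$ maxima.

First, at most $L$ points have unfrozen labels. To see this, append to the label of each such point a new letter that no other point receives. Its label now diverges from all other labels, so the point is maximal in the resulting set $P'$. By Lemma 3, the algorithm gives the same output on $P$ and $P'$. Thus $P'$ also has at most $L$ maxima.

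Second, epoch $i$ hands out at most $2Ng_i$ letters. So at most $2Ng_i/d_i=N/2^{i+1}$ points receive $d_i$ letters in it. Summed over all epochs, this accounts for at most $N/2$ points.

The remaining points, at least $N/2-L$ of them, have labels of age $k$. Each was therefore compared in at least $k$ different epochs. A point that is compared in an epoch is read during that epoch, unless it is one of the at most $M$ points in internal memory when the epoch starts. There are at most $L$ epochs, so the number of point reads on input $P$ is at least

$$k\,(N/2-L)-LM\ \ge\ 3kN/8-N/8\ \ge\ kN/4.$$

Each I/O reads at most $B$ points. ∎

**Theorem 7.** *For all $N,H,M,B$ and every integer $s\ge1$, every $s$-bounded maxima algorithm performs*

$$\Omega\!\left(\frac NB\Bigl(\alpha_1\bigl(\min\{H,N/M\}\bigr)-s\Bigr)\right)$$

*I/Os on some input of $N$ points with at most $H$ maxima. The hidden constant is absolute.*

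*Proof.* Let $\ell=\min\{H,N/M\}$ and $D=\alpha_1(\ell)-s$. We may assume $D\ge1$, which implies $H,N\ge3$. On any input, every point must be read, because an unread point could be made maximal or dominated without changing the run. This costs $N/B$ I/Os and settles the case $D\le6$.

If $D\ge7$, take $k=D-6\ge D/7$. Then $L=A_{s+k+4}(1)=A_{\alpha_1(\ell)-2}(1)\ge6$. By the definition of $\alpha_1$ and by (1),

$$\ell>A_{\alpha_1(\ell)-1}(1)\ge2^L\ge8L+2.\tag{2}$$

Hence $L\le H$ and $N\ge8LM$, and Proposition 6 gives at least $DN/(28B)$ I/Os. ∎

**Remark 8.** As in the proofs in [2], $H$ is an upper bound on the output size of the hard input. In Proposition 6 we can also obtain *exactly* $H$ maxima for any $L\le H\le N/4-2$, with $kN/(8B)$ I/Os.

Stop the adversary as soon as at most $N/4$ points are unfrozen. More than $N/4-2$ are then unfrozen, and at least $N/4$ have age $k$, which already forces $kN/8$ reads. Append one common new letter to all unfrozen labels. Any two labels are now equal or diverge, so the number of maxima equals the number of labels in use, which is at most $L$. Now replace the common letter by a private new one, one point at a time. The number of maxima grows by at most one per step and ends above $N/4-2$, so it passes through $H$.

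### 3.3 Proof of Lemma 5

Call a word *cleared* if none of its prefixes is in use. Every prefix of a cleared word is cleared. Since labels only grow, a cleared word stays cleared, and in particular it is never in use again.

The algorithm *survives* epoch $b$ if it asks for another comparison after time $b$. For $j\ge0$, the number $A_{t+j}(h_a)$ is obtained from $h_a$ by applying $A_t$ one or more times. It therefore equals $h_b$ for a unique $b>a$.

**Lemma 9.** *Let $0\le j\le k$ and $h_b=A_{t+j}(h_a)$. If the algorithm survives epoch $b$, then some label in use at time $a$ has age less than $k-j$ and is cleared at time $b$.*

*Proof.* We use induction on $j$.

Let $j=0$, so that $b=a+1$. Suppose that no label from time $a$ is cleared at time $b$. For each of these at most $h_a$ labels, choose a prefix that is in use at time $b$. Every label at time $b$ has one of the chosen words as a prefix. By Observation 1, the point set at time $b$ has at most $h_a$ maxima. By Lemma 3, the algorithm makes more than $Ng_b=NA_s(h_a)$ comparisons on this input, which contradicts $s$-boundedness. So some label from time $a$ is cleared at time $b$. Frozen labels stay in use forever, so this label has age less than $k$.

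Now let $j\ge1$ and $h=h_a$. Since $A_{t+j}(h)=A_{t+j-1}^{(h+1)}(h)$, there are times

$$a=c_0<c_1<\dots<c_{h+1}=b\qquad\text{with}\qquad h_{c_{r+1}}=A_{t+j-1}(h_{c_r}).$$

By induction, for each $r=0,\dots,h$ there is a label $w_r$ of age at most $k-j$ that is in use at time $c_r$ and cleared at time $c_{r+1}$. Cleared words never return, so these $h+1$ labels are distinct. By Lemma 4, one of them, say $w_r$, is not in use at time $a$.

Take a point with label $w_r$ at time $c_r$, and let $w$ be its label at time $a$. Then $w_r$ consists of $w$ followed by at least one letter from an epoch after $a$. Thus $w$ has smaller age than $w_r$, so its age is less than $k-j$. As a prefix of $w_r$, it is cleared at time $b$. ∎

To prove Lemma 5, take $a=0$ and $j=k$, so that $h_b=A_{t+k}(1)=L$. No word has negative age, so the algorithm does not survive epoch $b$. There are thus at most $b\le h_b=L$ epochs, and by Lemma 4 at most $L$ labels are in use at any moment. ∎

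## 4 Lower Bound for Planar Convex Hull

We now turn a convex hull algorithm into a maxima algorithm that performs the same I/Os.

**Predicates.** Fix a constant $\sigma$. A *predicate* is any function from $\mathbb R^{2\sigma}$ to a finite set. A *test* evaluates a predicate on the coordinates of $\sigma$ points in internal memory, not necessarily distinct. The algorithm learns about the input only through tests, and chooses each step from the earlier outcomes. It must report the set of hull vertices. The model of [2] is the special case in which predicates are signs of polynomials of bounded degree.

**Coordinates on which tests are comparisons.** Ramsey's theorem [12] states that if the $r$-element subsets of an infinite set are colored with finitely many colors, then some infinite subset has all its $r$-element subsets of the same color. We apply it as in [11].

**Lemma 10.** *For every finite family $\mathcal F$ of predicates there is an infinite set $Z\subseteq\{-2,-4,-8,\dots\}$ such that, for arguments in $Z$, the value of each $F\in\mathcal F$ depends only on the relative order of the arguments, including ties.*

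*Proof.* Color each subset $\{z_1>\dots>z_{2\sigma}\}$ of $\{-2,-4,-8,\dots\}$ by the table of the values $F(z_{\pi(1)},\dots,z_{\pi(2\sigma)})$, over all $F\in\mathcal F$ and all maps $\pi$ from $\{1,\dots,2\sigma\}$ to itself. There are finitely many colors, so there is an infinite monochromatic set $Z$. Given arguments from $Z$, pad their set of values to size $2\sigma$ with smaller elements of $Z$. The value of $F$ is then an entry of the common table, at a map $\pi$ determined by the order of the arguments. ∎

**Coordinates on which hull vertices are maxima.** The next lemma is an elementary planar relative of the stair-convexity results in [5].

**Lemma 11.** *Let $Q$ be a finite point set whose coordinates are distinct elements of $\{-2,-4,-8,\dots\}$. Suppose that one point $u$ is both leftmost and highest, and another point $v$ is both rightmost and lowest. Then the maxima of $Q$ are vertices of its convex hull, and all other points lie in the interior of the hull.*

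*Proof.* Write each point as $p=(-\xi_p,-\eta_p)$, with $\xi_p,\eta_p>0$. If $p$ is maximal, every other point $q$ has $\xi_q\ge2\xi_p$ or $\eta_q\ge2\eta_p$. So the linear function $q\mapsto\xi_q/\xi_p+\eta_q/\eta_p$ equals $2$ at $p$ and exceeds $2$ at all other points of $Q$. Hence $p$ is a vertex.

Now let $p$ be dominated by $q$, so that $p\ne u,v$. We show that every nonzero linear function $f=\mu\xi+\nu\eta$ is larger at some point of $Q$ than at $p$. If $\mu,\nu\le0$, take $q$. If $\mu\ge0\ge\nu$, take $u$. If $\mu\le0\le\nu$, take $v$. Finally, if $\mu,\nu>0$, then

$$f(p)\le\tfrac12(\mu\xi_u+\nu\eta_v)\le\max\{\mu\xi_u,\nu\eta_v\}<\max\{f(u),f(v)\}.$$

Thus no supporting line of the hull passes through $p$. ∎

**Theorem 12.** *Let $c,\sigma\ge1$ be constants and $s\ge1$ an integer. Suppose a deterministic convex hull algorithm makes at most $cNA_s(H')$ tests on every input with $N$ points and $H'$ hull vertices. Then, for every $H$, it performs*

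$$\Omega\!\left(\frac NB\Bigl(\alpha_1\bigl(\min\{H,N/M\}\bigr)-s\Bigr)\right)$$

*I/Os on some input of $N$ points with at most $H$ hull vertices. The hidden constant depends only on $c$ and $\sigma$.*

*Proof.* Let $\ell=\min\{H,N/M\}$. As before, we may assume $\alpha_1(\ell)>s$, so $H,N\ge3$. On inputs of size $N$, the algorithm makes at most $cNA_s(N)$ tests, each with finitely many outcomes. It therefore uses only a finite family of predicates. Apply Lemma 10 to this family, and choose $z_1<\dots<z_{2N}$ in $Z$.

We build a maxima algorithm for sets $P$ of $N-2$ points with distinct coordinates. Add a point $u$ to the left of and above $P$, and a point $v$ to the right of and below $P$. Conceptually, move the point with the $i$-th smallest $x$-coordinate and the $j$-th smallest $y$-coordinate to $(z_i,z_{N+j})$. Call the resulting set $Q$. By Lemma 11, its hull vertices are $u$, $v$ and the images of the maxima of $P$.

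We can simulate the hull algorithm on $Q$ without knowing these ranks. By Lemma 10, the outcome of a test is determined by at most $\binom\sigma2$ comparisons among the points involved, and the outcomes of comparisons with $u$ or $v$ are known in advance. The points involved are in internal memory, so no extra I/Os are needed.

Suppose $P$ has $H'$ maxima. Since $H'+2\le A_{s+1}(H')$, inequality (1) gives $A_s(H'+2)\le A_{s+2}(H')$. The number of comparisons is therefore at most

$$c\sigma^2N A_s(H'+2)\le3c\sigma^2(N-2)A_{s+2}(H')\le(N-2)A_{s'}(H'),$$

where $s'=s+2+\lceil\log_2(3c\sigma^2)\rceil$. So the maxima algorithm is $s'$-bounded.

Let $k=\alpha_1(\ell)-s'-6$. If $k\ge1$, then (2) holds for $L=A_{s'+k+4}(1)$, so $L+2\le H$ and $N-2\ge8LM$. Proposition 6 yields a set $Q$ with at most $L+2$ hull vertices on which the hull algorithm performs at least $k(N-2)/(4B)$ I/Os. Since $s'-s$ is a constant, this is the claimed bound.

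If $k\le0$, the claimed bound is $\Omega(N/B)$. It holds on any input, including one with three hull vertices, because an unread point could be placed either outside the hull of the others or between two of them. ∎

**Corollary 13.** *In these models, neither problem has a deterministic algorithm that takes $O(N\log(H+1))$ time and $O(n\log_m H)$ I/Os for all $M$ and $B$.*

*Proof.* By (1), such an algorithm would satisfy the hypothesis of Theorem 7 or 12 with a constant $s$. Take $M=HB^2$ and $N=HM$. Then $m\ge H$, so the algorithm performs $O(n)$ I/Os on every input with output size at most $H$. The theorems give $\Omega(n(\alpha_1(H)-s))$ I/Os, a contradiction for large $H$. ∎
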